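# Loop equations for matrix models with a growing number of cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop equation of the complex one-matrix model and of its β-deformation is solved with error bounds that are uniform in the number $s$ of cuts. At fixed filling fractions, truncating the free energy after genus $G$ leaves a remainder $O(s\,n^{-2G})$, where $n$ is the least number of eigenvalues on a cut. This order is optimal, and $s$ is unrestricted. The full matrix integral is expanded to all orders with up to $N/\log^5N$ cuts. The theta-function formula, known for fixed $s$, is shown to hold with an error $O(s\,n^{-1}\log^6N)$.

## 1 Introduction

A matrix potential of high degree can split the spectrum into many cuts. When the degree grows with the matrix size $N$, each cut carries a vanishing fraction of the eigenvalues and interacts with a growing number of others. One may then ask whether the topological expansion still describes the matrix integral.

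As a formal series the multi-cut solution is well understood. Akemann [1] extended the iterative scheme of Ambjørn et al. [2] to the complex model with two cuts, and left the case of more cuts open. Any given number of cuts was treated in [3], and all genera are now generated by the topological recursion [4]. The sum over the occupation numbers of the cuts adds an oscillating theta function [5].

These predictions were proved up to the constant term by Shcherbina [6], and to all orders by Borot and Guionnet [7]. Explicit constants were obtained in [8], and more general interactions and discrete ensembles are covered in [9]. In all these works the number of cuts is fixed. A circular ensemble whose potential oscillates on the scale of the level spacing was studied in [10] by exact methods. To our knowledge, no expansion uniform in the number of cuts has been available.

The aim of this paper is to give one. For $s$ uniformly regular cuts holding $N_j\ge n$ eigenvalues each, the result for the complex model reads

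$$
\log Z_{\mathbf N}=N\log 2\pi-\frac{s}{12}\log N+\sum_{g=0}^{G}N^{2-2g}F_g+O(s\,n^{-2G}),\qquad G\ge1, \tag{1.1}
$$

with a constant independent of $s$. For comparable cuts the expansion parameter is thus $s/N$, and the expansion survives the limit $s\to\infty$ at fixed large $n$. The precise statements, for all $\beta>0$, are Theorem 1 for fixed occupation numbers and Theorem 2 for the full integral.

The usual proofs need a concentration estimate for the whole spectrum and a bounded inverse of the linearized loop equation. Here both are replaced by local estimates that follow from one geometric fact. In terms of counting functions the cuts interact through a positive kernel, and the gaps absorb a fixed part of its mass. This gives a contraction of Dobrushin type [11], even for strongly coupled cuts.

Several tools are borrowed. The interpolation that decouples the cuts is that of [7], and smooth test functions are handled as in [12]. Appendix A adapts the Lagrange polynomial method of Ameur [13] and the discrepancy estimates of [14].

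Section 2 defines the class of potentials, and section 3 derives the loop equation. It is solved in section 4, and section 5 sums over the occupation numbers. The a priori estimates are proved in two appendices.

## 2 Basic Definitions

Up to normalization, the complex model $\int d\phi^\dagger d\phi\,e^{-N\,\mathrm{Tr}V(\phi^\dagger\phi)}$ is the case $\beta=2$, $\Sigma=[0,\infty)$ of

$$
Z=\frac1{N!}\int_{\Sigma^N}\prod_{i<i'}|\lambda_i-\lambda_{i'}|^\beta\prod_i e^{-\beta\mathcal V(\lambda_i)}d\lambda_i,\qquad \mathcal V=\tfrac N2V. \tag{2.1}
$$

The hermitian model has $\Sigma=\mathbb R$. Cuts are counted in the variable $\lambda$, so the two mirror cuts of [1] correspond to $s=1$. For a measure $\xi$ and a function $f$ put $\xi(f)=\int f\,d\xi$ and

$$
U^\xi(z)=\int\log|z-y|\,d\xi(y),\quad \mathcal E(\xi)=-\xi(U^\xi),\quad \mathcal I(\xi)=\xi(\mathcal V)+\tfrac12\mathcal E(\xi),\quad Df(x,y)=\frac{f(x)-f(y)}{x-y}.
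$$

Fix $1<b<B$, $0<c_0\le1$ and numbers $A_r\ge1$, and let $I=[-b,b]$. A *shape* is a function $M\in C^\infty(I)$ with $M\ge c_0$ and $\|M\|_{C^r}\le A_r$ for all $r$, such that

$$
d\mu_M=\tfrac2\pi M(x)\sqrt{1-x^2}\,dx
$$

is a probability measure on $[-1,1]$. Let $w_M$ vanish on $[-1,1]$ and have derivative $2\,\mathrm{sgn}(x)M(x)\sqrt{x^2-1}$ outside. Put $Q_M=U^{\mu_M}+w_M$. The semicircle $M=1$, labelled sc, has $Q_{\rm sc}=x^2+\text{const}$. Subtracting $M(x)$ from $M(y)$ in the Cauchy transform of $\mu_M$ gives

$$
Q_M'(x)=2xM(x)-\int DM(x,y)\,d\mu_{\rm sc}(y). \tag{2.2}
$$

So $Q_M$ is smooth and linear in $M$.

A *regular $s$-cut configuration* consists of affine maps $\iota_j(x)=c_j+r_jx$ with $r_j>0$ and $c_1<\dots<c_s$, masses $m_j>0$ with sum $N$, and shapes $M_j$. Write $\mu_j,w_j,Q_j$ for the objects attached to $M_j$. Put $I_j=\iota_j(I)\subset\Sigma$, $\hat\mu_j=\iota_{j*}\mu_j$ and $\mathfrak m=\sum_jm_j\hat\mu_j$. Two conditions are imposed.

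- **(R1)** The intervals $\iota_j((-B,B))$ are pairwise disjoint.
- **(R2)** There are constants $e_j$ such that $(\mathcal V-U^{\mathfrak m})(\iota_j(x))=e_j+m_jw_j(x)$ for $x\in I$.

Condition (R2) says that $\mathfrak m$ is the planar solution, with chemical potentials $e_j$. It holds near any non-critical cut with soft edges, and the definition only adds uniformity in $j$. The lengths of the cuts need not be comparable. Conversely, (R2) defines a potential for any such data.

Let $n=\min_jm_j$. For integers $N_j$ with sum $N$, let $Z_{\mathbf N}$ be the part of (2.1) in which $I_j$ contains exactly $N_j$ eigenvalues. Implied constants depend on $\beta,b,B,c_0,(A_r)$ and on the orders of expansions, moments and derivatives. **They never depend on $s$, the positions of the cuts or the masses.**

**Example.** Let $\mathrm T_s$ be the Chebyshev polynomial, fix $\varrho>1$, and take

$$
V=\tfrac2sP^2,\qquad P(\lambda)=\varrho\,\mathrm T_s(\lambda-2). \tag{2.3}
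$$

Potentials of this type appear, for fixed $s$, in [8, 15]. The cuts are the $s$ components of $P^{-1}([-1,1])$, each with $m_j=N/s$, and $\mathcal V-U^{\mathfrak m}=\frac Nsw_{\rm sc}(P)+\text{const}$.

The inverse branches of $P$ are univalent on $|z|<\varrho$. By Koebe's distortion theorem, the maps $\zeta_j=P\circ\iota_j$ therefore lie in a compact family of univalent maps on a fixed neighbourhood of $[-1,1]$. Hence (R1) and (R2) hold uniformly in $s$ for $B$ close to 1, with $M_j=|\zeta_j'|\sqrt{(1-\zeta_j^2)/(1-x^2)}$.

## 3 The Loop Equation

Write $N_j=m_j+\Delta_j$. Throughout sections 3 and 4 it is assumed that

$$
n\ge16,\qquad \log m_j\le2n^{1/4},\qquad |\Delta_1+\dots+\Delta_j|\le H,\qquad 1\le H\le\sqrt n, \tag{3.1}
$$

so that $N_j\ge n/2$. The case of fixed filling fractions is $\Delta=0$, $H=1$. General $\Delta$ is needed in section 5.

Let $\iota_j(x_{ji})$ be the eigenvalues in $I_j$. The fluctuation of cut $j$ and its counting function are

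$$
\nu_j=\sum_i\delta_{x_{ji}}-N_j\mu_j,\qquad h_j(x)=\nu_j((-\infty,x]).
$$

Since $\nu_j$ has mass zero, $h_j$ vanishes outside $I$. For $j\ne k$ put $L_{jk}(x,y)=\log|\iota_j(x)-\iota_k(y)|$, and define

$$
\varphi_j=\Delta_jQ_j+\sum_{k\ne j}\Delta_k\int L_{jk}(\cdot,y)\,d\mu_k(y),\qquad
\mathcal U=\sum_j\nu_j(\varphi_j)+\frac12\sum_{j\ne k}\nu_j\otimes\nu_k(L_{jk}).
$$

The measure $\delta=\sum_j\Delta_j\hat\mu_j$ has a distribution function bounded by $H$. Integrating by parts on either side of cut $j$ gives $\|\varphi_j'\|_{C^r}\le CH$.

Now expand the action around $\mathfrak n=\mathfrak m+\delta$. By (R2), $(U^{\mathfrak n}-\mathcal V)\circ\iota_j=\varphi_j-N_jw_j+\text{const}$. This yields the exact factorization

$$
Z_{\mathbf N}=e^{-\beta\mathcal I(\mathfrak n)}\ \mathbb E_0\big[e^{\beta\mathcal U}\big]\prod_jr_j^{(1-\beta/2)N_j}\,z(N_j,M_j), \tag{3.2}
$$

where

$$
z(m,M)=\frac{e^{\beta m^2(\mu_M(Q_M)+\mathcal E(\mu_M)/2)}}{m!}\int_{I^m}\prod_{i<i'}|x_i-x_{i'}|^\beta\prod_ie^{-\beta mQ_M(x_i)}dx_i .
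$$

Here $\mathbb P_0$ is the product of these one-cut ensembles. For $0\le t\le1$ let $\mathbb P_t\propto e^{t\beta\mathcal U}\,\mathbb P_0$, so that $\mathbb P_1$ is the original model. Given the other cuts, cut $j$ is an ensemble on $I$ with potential $N_jQ_j-g_j$, where

$$
-g_j'(x)=-t\varphi_j'(x)+t\sum_{k\ne j}\int_IJ_{jk}(x,y)h_k(y)\,dy,\qquad
J_{jk}=\partial_x\partial_yL_{jk}=\frac{r_jr_k}{(\iota_j(x)-\iota_k(y))^2}. \tag{3.3}
$$

The kernel $J$ is positive. For $|x|<a$ put

$$
\omega_a(x)=\int_{|y|>a}\frac{dy}{(x-y)^2}=\frac{2a}{a^2-x^2}.
$$

The $I_k$ with $k\ne j$ are disjoint and avoid $\iota_j((-B,B))$. This gives the basic sum rule

$$
\sum_{k\ne j}\int_IJ_{jk}(x,y)\,dy\le\omega_B(x),\qquad \omega_B(x)\le\frac aB\,\omega_a(x)\quad(|x|<a<B). \tag{3.4}
$$

Moreover $|\iota_j(x)-\iota_k(y)|\ge(B-b)(r_j+r_k)$ on $I^2$. Every derivative of $J_{jk}$ is therefore bounded by $CJ_{jk}$, and

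$$
\sum_{k\ne j}\|J_{jk}\|_{C^r(I^2)}\le C. \tag{3.5}
$$

Test functions are vectors $f=(f_j)$ of smooth functions on $I$, taken modulo constants. Put

$$
\nu(f)=\sum_j\nu_j(f_j),\qquad \|f\|_r=\sum_j\|f_j'\|_{C^r(I)}.
$$

Let $F=\prod_{l=2}^d\nu(f^l)$, and let $F_l$ be the same product without the factor $\nu(f^l)$. Take smooth $\psi_j$ vanishing at $\pm b$, and integrate by parts along $x_{ji}\to x_{ji}+\epsilon\,\psi_j(x_{ji})/N_j$. The terms of order $N_j$ cancel, because $Q_j'$ is the Hilbert transform of $\mu_j$ on the cut. With

$$
\alpha=\frac1\beta-\frac12,\qquad \Xi_j\psi=Q_j'\psi-\int D\psi(\cdot,y)\,d\mu_j(y),
$$

what remains is the loop equation

$$
\mathbb E_t\Big[F\sum_j\big(\nu_j(\Xi_j\psi_j)-\mu_j(\psi_jg_j'+\alpha\psi_j')\big)\Big]
=\frac1\beta\sum_{l,j}\mu_j\big(\psi_j(f^l_j)'\big)\,\mathbb E_t[F_l]+\mathbb E_t[\mathcal R], \tag{3.6}
$$

$$
\mathcal R=\sum_j\frac1{N_j}\Big[F\Big(\tfrac12\nu_j\otimes\nu_j(D\psi_j)+\nu_j(\psi_jg_j'+\alpha\psi_j')\Big)+\frac1\beta\sum_lF_l\,\nu_j\big(\psi_j(f_j^l)'\big)\Big]. \tag{3.7}
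$$

## 4 The iterative solution

### 4.1 Inversion of the linear operator

Eq. (2.2) implies $\Xi_j\psi=\Xi_{\rm sc}(M_j\psi)$. Define

$$
Rf(x)=\frac1{2\pi}\int_{-1}^1Df(x,y)\frac{dy}{\sqrt{1-y^2}},\qquad \mathcal Gf=\tfrac2\pi\sqrt{1-x^2}\,Rf .
$$

On Chebyshev polynomials, $R\mathrm T_l=\frac12\mathrm U_{l-1}$ and $\mathcal G\mathrm T_l(\cos\vartheta)=\frac1\pi\sin l\vartheta$. The following identities are checked on the $\mathrm T_l$ and extend by density:

$$
\Xi_{\rm sc}Rf=f+\text{const on }I,\qquad \int_{-1}^1\omega_1\,\mathcal Gf\,dx=f(1)-f(-1), \tag{4.1}
$$

$$
\int_{-1}^1\log|x-y|\,(\mathcal Gf)'(y)\,dy=f(x)+\text{const on }[-1,1]. \tag{4.2}
$$

Since $Df$ is an average of $f'$, the map $f'\mapsto Rf$ preserves positivity and is bounded on every $C^r(I)$.

The choice $\psi_j=Rf_j/M_j$ gives $\Xi_j\psi_j=f_j+\text{const}$ and $\psi_j\,d\mu_j=\mathcal Gf_j\,dx$. The part of the bracket on the left of (3.6) that is linear in $\nu$ then becomes $\nu((1-tS)f)$, where

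$$
(Sf)_k(y)=\sum_{j\ne k}\int_{-1}^1\partial_xL_{jk}(x,y)\,\mathcal Gf_j(x)\,dx .
$$

**Lemma 1.** For $0\le t\le1$ and every $r$, one has $\|(1-tS)^{-1}f\|_r\le C\|f\|_r$.

*Proof.* Put $|f|=\sum_j\|f_j'\|_{L^1(I)}$, and let $\bar f_j$ be a primitive of $|f_j'|$. Positivity gives $|\mathcal Gf_j|\le\mathcal G\bar f_j$. By (3.4) and (4.1),

$$
|Sf|\le\sum_j\int_{-1}^1\omega_B\,\mathcal G\bar f_j\le\frac1B\sum_j\int_{-1}^1\omega_1\,\mathcal G\bar f_j\le\frac1B|f|.
$$

So the Neumann series converges in the norm $|\cdot|$. Similarly, (3.5) gives $\|Sf\|_r\le C|f|$. The claim follows from $(1-tS)^{-1}=1+tS(1-tS)^{-1}$. ∎

### 4.2 The iterative procedure for the correlators

Put $b'=(1+b)/2$, $Y_j=\sup|h_j|$ and $H_*=H+\log^2(2\max_jN_j)$. By (3.1), $H_*\le C\sqrt n$. The next lemma, proved in appendix B, closes the hierarchy.

**Lemma 2.** For all $j$, all $t\in[0,1]$ and all $p\ge1$,

$$
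\|Y_j\|_{L^p(\mathbb P_t)}\le CH_*,\qquad \mathbb P_t\big(\max_i|x_{ji}|>b'\big)\le C(H_*/n)^p .
$$

The lemma concerns one cut at a time. For very large $s$ some cuts are atypical with high probability, but this does not affect the argument.

**Proposition 3.** For all $d,K\ge0$ there is an $r$ such that

$$
\mathbb E_t\prod_{l=1}^d\nu(f^l)=\sum_{k<K}\Omega_k+O\Big(H^{d+K}n^{-K}\prod_l\|f^l\|_r\Big). \tag{4.3}
$$

Here $\Omega_k$ is a polynomial in the $1/N_j$ and the $\Delta_j$, with coefficients independent of the masses. It is homogeneous of degree $k$ in the $1/N_j$, and $|\Omega_k|\le CH^{d+k}n^{-k}\prod_l\|f^l\|_r$.

*Proof.* The statement is first proved with $H_*$ in place of $H$ in the remainder, by induction on $2K+d$. The case $d=0$ is trivial. The case $K=0$ follows from Lemma 2, since the Minkowski inequality gives $\|\nu(f)\|_{L^p}\le CH_*\|f\|_0$.

For $d,K\ge1$, fix a smooth cutoff $\chi$ equal to 1 on $[-b',b']$ and vanishing at $\pm b$. In (3.6) choose

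$$
\tilde f=(1-tS)^{-1}f^1,\qquad \psi_j=\chi\,R\tilde f_j/M_j .
$$

By Lemma 1, $\sum_j\|\psi_j\|_{C^r}\le C\|f^1\|_r$. Also $\Xi_j\psi_j=\tilde f_j+f_j^\#+\text{const}$, where $f_j^\#=\Xi_j((\chi-1)R\tilde f_j/M_j)$ vanishes on $[-b',b']$. The loop equation becomes

$$
\begin{aligned}
\mathbb E_t[\nu(f^1)F]={}&\sum_j\mu_j(t\psi_j\varphi_j'+\alpha\psi_j')\,\mathbb E_t[F]+\frac1\beta\sum_{l,j}\mu_j\big(\psi_j(f_j^l)'\big)\,\mathbb E_t[F_l]\\
&+\mathbb E_t[\mathcal R]-\mathbb E_t[\nu(f^\#)F].
\end{aligned}\tag{4.4}
$$

The first line contains moments of degree $d-1$ and $d-2$. The induction hypothesis applies to them at the same order $K$, and the first coefficient is at most $CH\|f^1\|_1$.

In the last term, $\nu_j(f_j^\#)$ vanishes unless some $|x_{ji}|>b'$. Apply Hölder's inequality and Lemma 2 for each $j$, and then sum over $j$. This bounds the term by $CH_*^{d+K}n^{-K}\prod_l\|f^l\|_r$.

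It remains to treat $\mathcal R$. It contains the two-variable kernels $D\psi_j$ and, through $g_j'$, the kernels $\psi_j\partial_xL_{jk}$. A kernel $\Phi$ enters $\nu_j\otimes\nu_k(\Phi)$ only through $\partial_x\partial_y\Phi$. Extend this derivative periodically by a fixed linear extension operator, and expand it in a Fourier series. This writes

$$
\nu_j\otimes\nu_k(\Phi)=\sum_a\nu(u^a)\nu(v^a),\qquad \sum_a\|u^a\|_r\|v^a\|_r\le C\|\partial_x\partial_y\Phi\|_{C^{2r+3}} . \tag{4.5}
$$

For the two kernels, the mixed derivatives are $\partial_x\partial_yD\psi_j$ and $\partial_x(\psi_jJ_{jk})$. By (3.5), their norms summed over $j$ and $k$ are at most $C\|f^1\|_{r'}$ for some $r'$.

Thus $\mathcal R$ is an absolutely convergent sum of monomials, each with one explicit factor $1/N_j$. Their degree is $d+1$, or $d$ with an additional factor $O(H)$, or $d-1$. The induction hypothesis at order $K-1$ applies to each of them. Collecting equal degrees in the $1/N_j$ defines the $\Omega_k$ and completes the induction.

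Finally, use the result at order $2K+d$. Since $H_*\le C\sqrt n$, its remainder is $O(n^{-K})$. The terms with $k\ge K$ are $O(H^{d+K}n^{-K})$. This proves (4.3). ∎

Multi-loop correlators arise from $f_j(x)=1/(z-\iota_j(x))$. If $\mathrm{dist}(z,I_j)\ge r_j$ for all $j$, then

$$
\|f\|_r\le C\int_{\cup I_j}\frac{d\lambda}{|z-\lambda|^2}\le \frac{C}{\mathrm{dist}(z,\cup I_j)} .
$$

Their remainders therefore carry no factor of $s$.

### 4.3 The iterative procedure for the free energy

Let $Z_{\rm G}(m)$ be $z(m,1)$ with the integration extended to $\mathbb R^m$. By Mehta's formula,

$$
Z_{\rm G}(m)=\frac{e^{\beta m^2(3/8+(\log2)/2)}}{m!}\,\frac{(2\pi)^{m/2}}{(2\beta m)^{m/2+\beta m(m-1)/4}}\prod_{k=1}^m\frac{\Gamma(1+k\beta/2)}{\Gamma(1+\beta/2)} .
$$

**Theorem 1.** Let $\beta>0$. For every regular $s$-cut configuration satisfying (3.1) and every $K\ge1$,

$$
\log Z_{\mathbf N}=-\beta\mathcal I(\mathfrak n)+\sum_j\Big[\log Z_{\rm G}(N_j)+\big(1-\tfrac\beta2\big)N_j\big(\log r_j+\mathsf s(M_j)\big)\Big]+\sum_{k<K}\mathcal F_k+O(sH^{K+2}n^{-K}). \tag{4.6}
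$$

Here $\mathsf s$ is a bounded functional of the shape. The term $\mathcal F_k$ is a polynomial in the $\Delta_j$ and the $1/N_j$, homogeneous of degree $k$ in the latter, and $|\mathcal F_k|\le CsH^{k+2}n^{-k}$. All constants are independent of $s$.

*Proof.* In (3.2),

$$
\log\mathbb E_0[e^{\beta\mathcal U}]=\beta\int_0^1\mathbb E_t[\mathcal U]\,dt .
$$

The linear part of $\mathcal U$ has $\|\varphi\|_r\le CsH$. By (3.5) and (4.5), its quadratic part is a sum of monomials of total norm at most $Cs$. Proposition 3 therefore expands this factor as claimed.

For the one-cut factors put $M^\tau=\tau M+1-\tau$, which is again a shape. Since $Q_{M^\tau}=U^{\mu_{M^\tau}}$ on $[-1,1]$, the variation of the measure in the prefactor of $z$ drops out. Hence

$$
\partial_\tau\log z(m,M^\tau)=-\beta m\,\mathbb E\,\nu(Q_M-Q_{\rm sc}).
$$

Proposition 3 with one cut, $\Delta=0$ and $H=1$ gives

$$
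\log\frac{z(m,M)}{z(m,1)}=\big(1-\tfrac\beta2\big)m\,\mathsf s(M)+\sum_{k<K}a_k(M)\,m^{-k}+O(m^{-K}).
$$

The first term has this form because the leading mean in (4.4) is proportional to $\alpha$. Lastly, $\log z(m,1)=\log Z_{\rm G}(m)+O(e^{-cm})$ by (A.5). ∎

### 4.4 The general structure

**Genus expansion.** Let $\beta=2$ and $\Delta=0$. Then $\alpha=0$ and $\varphi=0$, and (4.4) shows that $\Omega_k=0$ unless $d+k$ is even. So only even $k$ occur in (4.6). The expansion of the Barnes function gives

$$
\log Z_{\rm G}(m)\sim m\log2\pi-\tfrac1{12}\log m+\zeta'(-1)+\sum_{g\ge2}\frac{B_{2g}}{2g(2g-2)}\,m^{2-2g}. \tag{4.7}
$$

This proves (1.1), together with the bound

$$
|F_g|\le C_g\,s\,(N/n)^{2g-2},\qquad g\ge2 .
$$

For fixed $s$ and analytic $V$, uniqueness of asymptotic expansions identifies the $F_g$ with the coefficients of [7].

**Optimality.** Take $M_j=1$ and $N_j=m_j=n$, and move the cuts far apart. Then $\mathcal U\to0$, and $\log Z_{\mathbf N}+2\mathcal I(\mathfrak m)\to s\log z(n,1)$. By (4.7), neither the bound on $F_g$ nor the order of the remainder in (1.1) can be improved.

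**The term $\mathcal F_0$.** Let $\beta=2$ and let $\Delta$ be general. The form

$$
\langle f,g\rangle=\sum_j\int_{-1}^1\mathcal Gf_j\;g_j'\,dx
$$

is a scalar product on the cuts, in which the $\mathrm T_l$ are orthogonal. The operator $S$ is symmetric with smooth kernel $(L_{jk})$, hence of trace class. By the proof of Lemma 1, its spectrum lies in $[-1/B,1/B]$.

At order zero, (4.4) is Wick's theorem with mean $t\langle(1-tS)^{-1}f,\varphi\rangle$ and covariance $\frac12\langle(1-tS)^{-1}f,g\rangle$. Integrating over $t$ gives

$$
\mathcal F_0=\sum_ja_0(M_j)-\tfrac12\log\det(1-S)+\langle\varphi,\tilde\varphi\rangle,\qquad \tilde\varphi=(1-S)^{-1}\varphi . \tag{4.8}
$$

The one-cut term is $a_0(M)=-\frac1{24}\log(M(1)M(-1))$. For one-cut regular analytic potentials this is the genus-one formula of [2], whose rigorous form is recalled in the introduction of Charlier et al. [8]. It extends to all shapes by continuity, since polynomials positive on $\mathbb R$ are dense among them.

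The last term of (4.8) has an electrostatic meaning. Consider

$$
\xi_\Delta=\delta-\sum_j\iota_{j*}\big((\mathcal G\tilde\varphi_j)'\,dx\big).
$$

It has mass $\Delta_j$ on cut $j$. By (4.2), its potential there is a constant $u_j(\Delta)$. It therefore minimizes $\mathcal E$ among signed measures on the cuts with these masses, and its energy is

$$
\mathcal C(\Delta):=\mathcal E(\xi_\Delta)=-\xi_\Delta(U^\delta)=\mathcal E(\delta)-\langle\varphi,\tilde\varphi\rangle . \tag{4.9}
$$

**A cut at the origin.** An odd number of cuts in [1] corresponds to a first cut ending at the wall $\lambda=0$. For that cut, replace $I$ by $[-1,b]$, impose the bounds of section 2 on $(1+x)M_1$, and use the cutoff only at $b$.

By (2.2), $Q_1$ is still smooth. The field $Rf/M_1$ is smooth and vanishes at the wall, so no boundary term arises. In (B.2) the weight $\omega_b$ is replaced by a larger one. The reference shape becomes $M=1/(2(1+x))$, which has $Q_M'=1$. Theorem 1 and Theorem 2(a) then hold with the same proofs, with the Laguerre integral in place of $Z_{\rm G}(N_1)$.

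## 5 The sum over occupation numbers

For the full integral the chemical potentials must agree, and the eigenvalues must not escape from the cuts. Normalize $\mathcal V$ by a constant, put $W=\mathcal V-U^{\mathfrak m}$, and assume for some fixed $A$ that

$$
e_j=0,\qquad r_j\ge N^{-A},\qquad I_j\subset[-N^A,N^A],\qquad n\ge\log^5N,\qquad \int_{\Sigma\setminus\cup I_j}e^{-\beta W}d\lambda\le e^{-\sqrt n}. \tag{5.1}
$$

Constants may now also depend on $A$. The example (2.3) satisfies (5.1) for large $N$ and all $s\le N/\log^5N$. Indeed $r_j\ge c/s^2$, and $W\ge cn(1+P^2)$ outside the $I_j$.

**Theorem 2.** Consider a regular configuration satisfying (5.1), with $N$ large.

(a) For every $\beta>0$ and $q>0$ there is a constant $C_q$ with the following property. Let $\mathcal B$ be the set of $\mathbf N$ with $|\Delta_1+\dots+\Delta_j|\le H:=C_q\log^2N$ for all $j$. Then

$$
Z=\big(1+O(N^{-q})\big)\sum_{\mathbf N\in\mathcal B}Z_{\mathbf N},
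$$

and (4.6) holds uniformly on $\mathcal B$. In particular, if $n\ge N^\epsilon$, a finite $K$ determines $Z$ up to a relative error $O(N^{-q})$.

(b) For $\beta=2$,

$$
\begin{aligned}
\log Z={}&-2\mathcal I(\mathfrak m)+N\log2\pi+s\,\zeta'(-1)-\frac1{24}\sum_j\log\big(m_j^2M_j(1)M_j(-1)\big)\\
&-\frac12\log\det(1-S)+\log\Theta+O\Big(\frac{s\log^6N}{n}\Big).
\end{aligned}\tag{5.2}
$$

Here $\Theta$ is the theta series $\sum e^{-\mathcal C(\Delta)}$, taken over all $\mathbf N\in\mathbb Z^s$ with $\sum_jN_j=N$.

For comparable cuts, the error in (5.2) tends to zero when $s\ll\sqrt N/\log^3N$. The error per cut tends to zero when $s\ll N/\log^6N$.

*Proof.* (a) On $I_j$ one has $|\mathcal V'|\le CN/r_j$. So appendix A applies to $\cup I_j$ with $\varepsilon=N^{-A-2}$, and by (R2) the equilibrium measure is $\mathfrak m$.

By (A.5) and (5.1), the probability that an eigenvalue lies outside $\cup I_j$ is at most $N^Ce^{-\sqrt n}=O(N^{-q})$. On $\cup I_j$, Lemma 4 bounds all the partial sums of $\Delta$ by $CX^2$. Moreover $X=O(\log N)$ outside an event of probability $O(N^{-q})$. Finally, (3.1) holds on $\mathcal B$ because $n\ge\log^5N$.

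(b) Since all $e_j$ vanish, $\mathcal I(\mathfrak n)=\mathcal I(\mathfrak m)+\frac12\mathcal E(\delta)$. Use (4.6) with $K=1$, together with (4.7)–(4.9). This gives (5.2) with the theta series restricted to $\mathcal B$. It remains to show that the complement of $\mathcal B$ has relative weight $O(1/N)$ in $\Theta$, once $C_q$ is large enough.

Give $\Delta$ the probability $e^{-\mathcal C(\Delta)}/\Theta$. Let $v$ be the lattice vector that moves one eigenvalue from cut $k$ to cut $j$. Then

$$
\mathcal C(\Delta+v)=\mathcal C(\Delta)-2(u_j-u_k)+\mathcal C(v),\qquad \mathcal C(v)\le\mathcal E(\hat\mu_j-\hat\mu_k)\le C\log N .
$$

Translation invariance of the lattice gives $\mathbb E\,e^{2(u_j-u_k)}=e^{\mathcal C(v)}\le N^C$. So with probability at least $1-1/N$, all the differences $u_j-u_k$ are $O(\log N)$.

The potential of $\xi_\Delta$ is continuous, harmonic off the cuts, and zero at infinity. By the maximum principle it is then $O(\log N)$ everywhere. The point $x=\iota_j(B)$ lies at distance at least $(B-1)N^{-A}$ from all cuts. Integrating (A.6) down to $y=0$ at this point gives $|\Delta_1+\dots+\Delta_j|\le C\log^2N$. ∎

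## 6 Conclusions

The iterative solution of the loop equation has been shown to describe the matrix integral uniformly in the number of cuts. At fixed filling fractions, the remainder is proportional to $s$ and of optimal order in the number of eigenvalues per cut. For the full integral, the number of cuts may be as large as $N$ divided by a power of $\log N$.

Several questions remain open. The cuts were assumed to be uniformly non-critical and separated on their own scale, so double-scaling limits are not covered. The logarithms in Theorem 2 come from estimating all cuts at once and are probably not optimal. Removing them would give access to the full integral with $s$ proportional to $N$.

## Appendix A: The counting function in a Lipschitz potential

Let $0<\varepsilon\le\frac12$ and $N\le1/\varepsilon$. Let $\Sigma'\subset[-1/\varepsilon,1/\varepsilon]$ be a finite union of closed intervals of length at least $\varepsilon$, on each of which $\mathcal V$ is $\varepsilon^{-1}$-Lipschitz. Constants in this appendix depend only on $\beta$.

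Let $\mathfrak m$ be the equilibrium measure of mass $N$ on $\Sigma'$, and put $G=U^{\mathfrak m}$. It is standard [16, Ch. I] that $G$ is continuous. After a shift of $\mathcal V$, one has $G\le\mathcal V$ on $\Sigma'$, with equality on the support $\sigma$ of $\mathfrak m$.

Let the $\lambda_i$ be distributed as in (2.1) on $\Sigma'$. Put $\Lambda=\sum_i\delta_{\lambda_i}$ and $P_i(z)=\prod_{k\ne i}(z-\lambda_k)$.

**Lemma 4.** There is a random variable $X\ge\log(1/\varepsilon)$ with $\mathbb Ee^{\beta X}\le C\varepsilon^{-5-\beta}$ such that

$$
|P_i|e^{-\mathcal V}\le e^X|P_i(\lambda_i)|e^{-\mathcal V(\lambda_i)}\quad\text{on }\Sigma'\text{, for all }i, \tag{A.1}
$$

$$
\sup_x\big|(\Lambda-\mathfrak m)((-\infty,x])\big|\le CX^2 . \tag{A.2}
$$

*Proof. Step 1: weighted polynomials.* Let $P$ be a polynomial of degree at most $N$. The maximum principle for $\log|P|-G$ gives

$$
|P(z)|\le e^{G(z)}\sup_\sigma|P|e^{-\mathcal V}. \tag{A.3}
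$$

Let $x_0$ maximize $|P|e^{-\mathcal V}$ on $\Sigma'$. On an interval of length $\varepsilon$ in $\Sigma'$ containing $x_0$, one has $|P|\le e|P(x_0)|$. Markov's inequality for polynomials gives $|P'|\le2e\varepsilon^{-3}|P(x_0)|$ there. So $|P|\ge|P(x_0)|/2$ on an interval of length $c\varepsilon^3$, and

$$
\sup_{\Sigma'}|P|^\beta e^{-\beta\mathcal V}\le C\varepsilon^{-3}\int_{\Sigma'}|P|^\beta e^{-\beta\mathcal V}dx . \tag{A.4}
$$

Given the other eigenvalues, $\lambda_i$ has a density proportional to $|P_i|^\beta e^{-\beta\mathcal V}$. Therefore

$$
\mathbb E\,\frac{\int_{\Sigma'}|P_i|^\beta e^{-\beta\mathcal V}dx}{|P_i(\lambda_i)|^\beta e^{-\beta\mathcal V(\lambda_i)}}=|\Sigma'| .
$$

Define $X$ as $\log(1/\varepsilon)$ plus the least exponent for which (A.1) holds. Then (A.4) and a sum over $i$ give the moment bound.

Eqs. (A.3) and (A.4) also apply to the ensemble on any larger set $\Sigma\supset\Sigma'$. There they show that

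$$
\text{the density of }\lambda_i\text{ is at most }C\varepsilon^{-3}e^{-\beta(\mathcal V-G)} . \tag{A.5}
$$

*Step 2: the potential.* Take an interval of length $\varepsilon$ in $\Sigma'$ containing $\lambda_i$. On it $G\le\mathcal V(\lambda_i)+1$. Its Green function is $O(\varepsilon)$ on the disc $|z-\lambda_i|\le\varepsilon^3$. Since $N\varepsilon\le1$, the Bernstein–Walsh inequality gives $G\le\mathcal V(\lambda_i)+C$ on that disc.

By (A.1) and (A.3), $|P_i|\le e^{X+C}|P_i(\lambda_i)|$ on the same disc. Cauchy's estimate then yields

$$
|P_i(z)|\ge\tfrac12|P_i(\lambda_i)|\quad\text{for }|z-\lambda_i|\le\eta:=c\,\varepsilon^3e^{-X}.
$$

In particular, the eigenvalues are more than $\eta$ apart.

Let $u=U^\Lambda-G$. It is subharmonic off $\sigma$ and vanishes at infinity, so its supremum $u_*\ge0$ is attained on $\sigma$. By (A.1), for every $i$,

$$
u_*\le CX+\log|P_i(\lambda_i)|-\mathcal V(\lambda_i).
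$$

On the circle $|z-\lambda_i|=y_0:=\eta/(4N)$, the bounds on $P_i$ and $G$ give

$$
u\ge\log y_0+\log|P_i(\lambda_i)|-\mathcal V(\lambda_i)-C\ge u_*-CX .
$$

Outside these circles $u$ is superharmonic, so $u\ge u_*-CX$ there. Evaluating at infinity gives $u_*\le CX$. Hence $|u|\le CX$ outside the circles.

*Step 3: the counting function.* Put $\Pi_{x,y}(\lambda)=\frac12+\frac1\pi\arctan\frac{x-\lambda}y$. For any $\xi$ of mass zero,

$$
\xi(\Pi_{x,y})=\frac1\pi\int_y^\infty\partial_xU^\xi(x+iy')\,dy' . \tag{A.6}
$$

Take $\xi=\Lambda-\mathfrak m$. The gradient estimate for harmonic functions bounds the integrand by $CX/y'$ for $y'\ge2y_0$. Since $u$ vanishes at infinity, the integrand is also at most $CX/(\varepsilon y'^2)$ for $y'\ge4/\varepsilon$. Thus $|\xi(\Pi_{x,2y_0})|\le CX^2$.

For $|\lambda-x|\ge\eta/2$, the function $\Pi_{x,2y_0}$ differs from $1_{\lambda<x}$ by at most $1/N$. An interval of length $\eta$ contains at most one eigenvalue. Therefore

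$$
\xi((-\infty,x+\tfrac\eta2])\le CX^2,\qquad \xi((-\infty,x-\tfrac\eta2])\ge-CX^2
$$

for every $x$. This is (A.2). ∎

## Appendix B: Proof of Lemma 2

Put $\theta=b/B<1$, $\gamma_j=-g_j'$ and $\kappa_j=\sup_I|\gamma_j|/\omega_B$. Norms $\|\cdot\|_p$ refer to $L^p(\mathbb P_t)$.

*Step 1: one cut in the field of the others.* The claim is that

$$
Y_j\le\theta\kappa_j+CX_j^2,\qquad \|X_j\|_p\le C\log(2N_j). \tag{B.1}
$$

Condition on the other cuts, which fixes $\kappa_j$. If $\theta\kappa_j\ge N_j$, the claim holds with $X_j=0$, because $Y_j\le N_j$.

Otherwise the potential $N_jQ_j-g_j$ is $CN_j$-Lipschitz. Lemma 4 applies on $I$ with $\varepsilon=1/(CN_j)$ and provides $X_j$. Write the equilibrium measure as $\mathfrak m^*=N_j\mu_j+dh^*$, with $h^*$ vanishing outside $I$. By (A.2), it suffices to show $|h^*|\le\theta\kappa_j$.

The Fourier transform gives

$$
\mathcal E(dh)=\frac12\iint_{\mathbb R^2}\frac{(h(x)-h(y))^2}{(x-y)^2}\,dx\,dy .
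$$

So $h^*$ is the unique minimizer, subject to $N_j\mu_j+dh\ge0$, of

$$
\frac12\iint_{I^2}\frac{(h(x)-h(y))^2}{(x-y)^2}\,dx\,dy+\int_I\big(\omega_bh^2-2\gamma_jh\big)\,dx+2N_j\int w_j\,(N_j\,d\mu_j+dh). \tag{B.2}
$$

The function $h^*$ is continuous and of bounded variation. Truncate it at $\pm\theta\kappa_j$. The resulting measure equals $\mathfrak m^*$ where $|h^*|<\theta\kappa_j$ and $N_j\mu_j$ elsewhere, so it is still positive. None of the three terms in (B.2) increases:

- the first, because truncation is a contraction;
- the second, because $|\gamma_j|\le\kappa_j\omega_B\le\theta\kappa_j\omega_b$ by (3.4);
- the third, because $w_j\ge0$ vanishes on the support of $\mu_j$.

By uniqueness, $h^*$ equals its truncation. This proves (B.1).

*Step 2: the contraction.* By (3.3), $|\gamma_j(x)|/\omega_B(x)\le CH+\Gamma_j(x)$, where

$$
\Gamma_j(x)=\sum_{k\ne j}\pi_{jk}(x)Y_k,\qquad \pi_{jk}(x)=\frac1{\omega_B(x)}\int_IJ_{jk}(x,y)\,dy .
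$$

The sum rule gives $\sum_k\pi_{jk}(x)\le1$. Hence $\|\Gamma_j(x)\|_p\le\max_k\|Y_k\|_p$ for each $x$.

Also $|\pi_{jk}'|\le C\pi_{jk}$, so $\Gamma_j$ decays at most exponentially away from its maximum. This gives $\sup_I\Gamma_j^p\le Cp\int_I\Gamma_j^p\,dx$, with $C$ independent of $p$. Consequently

$$
\|\kappa_j\|_p\le CH+(Cp)^{1/p}\max_k\|Y_k\|_p . \tag{B.3}
$$

Choose $p$ so large that $\theta(Cp)^{1/p}\le(1+\theta)/2$. Then (B.1) and (B.3) give

$$
\max_j\|Y_j\|_p\le\frac{1+\theta}2\max_k\|Y_k\|_p+CH_* .
$$

The maximum is finite, so it is $O(H_*)$. By (B.3), $\|\kappa_j\|_p=O(H_*)$ as well. Smaller $p$ follow from Jensen's inequality.

*Step 3: confinement.* Suppose $\theta\kappa_j<N_j$. Evaluate (A.3) at $x_{ji}$ for the potential $N_jQ_j$, whose equilibrium measure is $N_j\mu_j$. Bound the supremum on its right-hand side by (A.1) for the potential $N_jQ_j-g_j$. This yields

$$
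N_jw_j(x_{ji})\le X_j+\max_Ig_j-\min_Ig_j\le X_j+C\kappa_j .
$$

Since $w_j\ge c$ for $|x|\ge b'$, an eigenvalue outside $[-b',b']$ forces $cN_j\le X_j+C\kappa_j$. The same inequality holds trivially if $\theta\kappa_j\ge N_j$. The moment bounds on $X_j$ and $\kappa_j$ now give the second estimate of Lemma 2. ∎

## References

1. G. Akemann, *Loop equations for multi-cut matrix models*, hep-th/9503185.
2. J. Ambjørn, L. Chekhov, C. F. Kristjansen, Yu. Makeenko, *Matrix model calculations beyond the spherical limit*, hep-th/9302014.
3. G. Akemann, hep-th/9606004 and hep-th/9702005.
4. B. Eynard, JHEP 11 (2004) 031; L. Chekhov, B. Eynard, JHEP 03 (2006) 014.
5. G. Bonnet, F. David, B. Eynard, cond-mat/0003324; B. Eynard, JHEP 03 (2009) 003.
6. M. Shcherbina, J. Stat. Phys. 151 (2013) 1004.
7. G. Borot, A. Guionnet, *Asymptotic expansion of β matrix models in the multi-cut regime*, arXiv:1303.1045.
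8. T. Claeys, T. Grava, K. McLaughlin, Commun. Math. Phys. 339 (2015) 513; C. Charlier, B. Fahs, C. Webb, M. D. Wong, arXiv:2111.08395.
9. G. Borot, A. Guionnet, K. K. Kozlowski, arXiv:1312.6664; G. Borot, V. Gorin, A. Guionnet, arXiv:2601.16377.
10. J. Baik, *Circular unitary ensemble with highly oscillatory potential*, arXiv:1306.0216.
11. R. L. Dobrushin, Theory Probab. Appl. 13 (1968) 197.
12. F. Bekerman, A. Figalli, A. Guionnet, Commun. Math. Phys. 339 (2015) 589.
13. Y. Ameur, arXiv:1701.04796; Y. Ameur, J. L. Romero, arXiv:2010.10179. For a related maximum principle see E. Thoma, arXiv:2501.02733.
14. H.-P. Blatt, H. N. Mhaskar, Ark. Mat. 31 (1993) 219; V. Totik, Acta Math. 170 (1993) 1.
15. L. Pastur, math-ph/0509029.
16. E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
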